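\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bb}{\mathbf}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bx}{\mathsf{B}}
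\newcommand{\e}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\fp}[1]{\{ #1 \}}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Subword complexity of bracket words]{The exact order of growth of the subword complexity of bracket words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracket words are codings of generalised polynomials with finitely many values. Adamczewski and Konieczny bounded their subword complexity by a polynomial. We determine its order of growth: a recurrent bracket word has $\Theta(N^\kappa)$ subwords of length $N$, where $\kappa$ is an integer that can be read off from the Jordan form of a nilrotation. For an arbitrary bracket word, the same estimate holds for the subwords of positive frequency. Recurrence cannot be dispensed with, since every real number greater than $1$ is the upper growth exponent of some bracket word.
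\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A generalised polynomial is a sequence given by a formula in which real polynomials are combined through sums, products and integer parts. Such a sequence may be aperiodic and yet have a finite range. The infinite words obtained by renaming its values are called \emph{bracket words}. The best known ones are the Sturmian words, which have exactly $N+1$ subwords of length $N$. A less transparent example is
\begin{equation}\label{eq:example}
 a_n=\left\llbracket \big\{\sqrt2\, n\ip{\sqrt3\, n}\big\}>1/4\right\rrbracket .
\end{equation}

Bracket words were introduced by Adamczewski and Konieczny \cite{AK}. Their main theorem states that the number $p_{\bb a}(N)$ of length-$N$ subwords of a bracket word $\bb a$ is $O(N^C)$ for some $C$. The proof does not identify the exponent
\[
 \lambda(\bb a)=\limsup_{N\to\infty}\frac{\log p_{\bb a}(N)}{\log N}.
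\]
In \cite[Sec.~12.3]{AK} they ask for its value for the word \eqref{eq:example}. They also suggest that, under mild assumptions, $p_{\bb a}(N)$ should lie between two constant multiples of a single power of $N$. Our main result shows that it suffices to assume that $\bb a$ is \emph{recurrent}, that is, that each of its subwords occurs infinitely often. We write $p^+_{\bb a}(N)$ for the number of length-$N$ subwords that have positive frequency.

\begin{alphatheorem}\label{thm:A}
For each bracket word $\bb a$ there is an integer $\kappa\geq 0$ such that $p^+_{\bb a}(N)=\Theta(N^{\kappa})$. If $\bb a$ is recurrent, then $p_{\bb a}(N)=\Theta(N^{\kappa})$.
\end{alphatheorem}

The exponent has a dynamical meaning. By a theorem of Bergelson and Leibman \cite{BL}, bracket words are the words $a_n=\phi(T^nx)$, where $T$ is a minimal translation by an element $\tau$ on a nilmanifold $X$, and $\phi$ is a \emph{colouring} of $X$ with finitely many semialgebraic colour classes. Let $m_1,\dots,m_k$ be the sizes of the Jordan blocks of the unipotent map $\Ad\tau$, and put
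\begin{equation}\label{eq:kappa}
 \kappa(X,T)=\sum_{i=1}^k\frac{m_i(m_i+1)}2=\sum_{j\geq0}\rank(\Ad\tau-1)^j .
\end{equation}
Call $\phi$ \emph{redundant} if it is invariant, up to null sets, under a non-trivial one-parameter subgroup commuting with $\tau$. Otherwise, call it \emph{irredundant}.

\begin{alphatheorem}\label{thm:B}
Let $\phi$ be a colouring of a minimal nilsystem $(X,T)$, let $x\in X$, and let $a_n=\phi(T^nx)$. Put $\kappa=\kappa(X,T)$.
\begin{enumerate}
\item We have $p_{\bb a}(N)=O(N^{\kappa})$.
\item If $\phi$ is irredundant, then $p_{\bb a}(N)$ and $p^+_{\bb a}(N)$ are both $\Theta(N^{\kappa})$.
\item If $\phi$ is redundant, then $p^+_{\bb a}(N)=\Theta(N^{\kappa'})$ for an integer $\kappa'$ with $0\le\kappa'<\kappa$.
\end{enumerate}
\end{alphatheorem}

In case (iii), $\kappa'$ is given by \eqref{eq:kappa} for a quotient of a connected component of $X$. Every minimal nilsystem has irredundant colourings, so the bound (i) is optimal for each $(X,T)$. For the word \eqref{eq:example}, Theorem \ref{thm:B} gives $p_{\bb a}(N)=\Theta(N^5)$. The exponent tentatively proposed in \cite{AK} was the total commutator dimension $c$, which is the sum in \eqref{eq:kappa} restricted to $j\geq1$. The correct exponent is thus $c+\dim X$.

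Without recurrence, the subwords of frequency zero can dominate, and the second assertion of Theorem \ref{thm:A} fails.

\begin{alphatheorem}\label{thm:C}
For each real $\lambda>1$ there is a bracket word $\bb a$ such that
\[
 0<\limsup_{N\to\infty}\frac{p_{\bb a}(N)}{N^\lambda}<\infty
 \qquad\text{and}\qquad
 \liminf_{N\to\infty}\frac{p_{\bb a}(N)}{N}<\infty .
\]
\end{alphatheorem}

Products of Sturmian words realise all positive integer exponents \cite[Sec.~12.3]{AK}, and the Morse--Hedlund theorem excludes exponents in $(0,1)$. Hence the range of $\lambda(\bb a)$ is exactly $\{0,1,2,\dots\}$ on recurrent bracket words, and exactly $\{0\}\cup[1,\infty)$ on all bracket words.

Let us compare these results with earlier work. Konieczny and M\"ullner \cite{KM} extended the polynomial bound of \cite{AK} to bracket words along polynomials, again without determining the exponent. Exact growth rates were known for certain partitions with flat boundaries. For translations on tori, see Steineder and Winkler \cite{SW}, and the results of Julien \cite{Jul} and Koivusalo and Walton \cite{KW} on cut and project sets with polytopal windows. Kaiser \cite{Kai} studies the latter problem in nilpotent groups. For particular codings of polynomials of degree $d$ modulo $1$, the exponent $d(d+1)/2$ appears in exact formulae of Arnoux and Mauduit \cite{AM} and of Golafshan and Mitrofanov \cite{GM}. For general nilsystems, Host, Kra and Maass \cite{HKM} proved that the topological complexity, defined through spanning sets, is $\Theta(N^c)$.

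Our upper bound combines the covering estimate of \cite{HKM} with the classical bound for sign patterns of polynomials. We reprove the former by a rescaling along Jordan blocks, of the kind used for slow entropy in \cite{KVW}. Most of the work goes into the lower bound, where the boundaries may be curved and no genericity is assumed. There we adapt an argument of Beck \cite{Beck} from incidence geometry.

\subsection*{Organisation of the paper}
Sections \ref{sec:def} and \ref{sec:nil} fix terminology and recall the dynamical description of bracket words. Section \ref{sec:ex} contains examples and an outline of the argument. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:upper}--\ref{sec:final}. In Section \ref{sec:nonrec} we prove Theorem \ref{thm:C} and state a question which we have not been able to answer.

\section{Definitions and notation}\label{sec:def}

\subsection{Words}
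Put $\NN_0=\{0,1,2,\dots\}$ and $[N]=\{0,\dots,N-1\}$. We write $\ip t$, $\fp t$ and $\|t\|$ for the integer part of $t$, its fractional part and its distance to $\ZZ$. The symbol $\llbracket\cdot\rrbracket$ equals $1$ or $0$ according as the enclosed statement is true or false.

Generalised polynomials form the smallest ring of maps $\NN_0\to\RR$ that contains the real polynomials and is closed under $g\mapsto\ip g$. A word $\bb a=(a_n)_{n\geq0}$ over a finite alphabet $\Sigma$ is a \emph{bracket word} if $a_n$ is a function of $g(n)$ for some generalised polynomial $g$ with finite range. The \emph{frequency} of a finite word in $\bb a$ is the asymptotic density of the set of positions at which it occurs.

The constants implicit in $O$, $\Theta$ and $\ll$ may depend on the word, the nilsystem, the colouring and other fixed data. They never depend on $N$ or on a point of $X$.

\subsection{Semialgebraic sets}
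We use the following standard facts \cite{BPR}. Interiors and polynomial images of semialgebraic sets are semialgebraic. The number of connected components of a semialgebraic set is bounded in terms of the ambient dimension and the number and degrees of the polynomials defining it. We also need the bound for sign patterns.

\begin{theorem}[Warren \cite{War}, Pollack and Roy \cite{PR}]\label{thm:warren}
If $F_1,\dots,F_m$ are real polynomials of degree at most $\Delta$ in $d$ variables, then $(\operatorname{sign}F_i)_{i=1}^m$ takes $O_{d,\Delta}(m^d)$ values in $\{-1,0,1\}^m$.
\end{theorem}

A sign vector is \emph{strict} if it has no zero entry.

\section{Dynamical representation}\label{sec:nil}

\subsection{Nilsystems}
A \emph{nilsystem} $(X,T)$ consists of the quotient $X$ of a nilpotent Lie group by a discrete cocompact subgroup, and the translation $T$ by an element $\tau$ of that group. Let $G$ be the identity component of the group, which we may assume to be simply connected. Let $\fg$ be its Lie algebra, $d=\dim X$, and $\mu$ the Haar probability measure on $X$.

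We identify $G$ with $\fg$ through $\exp$. In these coordinates the group law and all automorphisms are polynomial, and Lebesgue measure is a Haar measure. Put
\[
 \theta(h)=\tau h\tau^{-1}\quad(h\in G),\qquad U=\Ad\tau,\qquad \fz=\ker(U-1).
\]
Then $T(hx)=\theta(h)Tx$, and $\exp\fz$ is the subgroup of $G$ commuting with $\tau$.

All our nilsystems are minimal, and therefore uniquely ergodic \cite{Par,Lei}. We shall use two familiar consequences.

\begin{lemma}\label{lem:visits}
\leavevmode
\begin{enumerate}
\item If $O\subset X$ is open and non-empty, then all sufficiently long orbit segments meet $O$.
\item If $Z\subset X$ is closed and $\mu(Z)=0$, then $|\set{n\in[N]}{T^nx\in Z}|=o(N)$, uniformly in $x\in X$.
\end{enumerate}
\end{lemma}

\subsection{Colourings}
A set $S\subset X$ is \emph{semialgebraic} if $\set{h\in B}{hx\in S}$ is semialgebraic for all $x\in X$ and all bounded semialgebraic $B\subset G$. This agrees with the definition through Mal'cev coordinates in \cite{BL,AK}. Indeed, those coordinates and ours are polynomial functions of each other, and a bounded set meets only finitely many lattice translates of the fundamental cube. The class of semialgebraic sets is invariant under $T$. A \emph{colouring} is a map $\phi\colon X\to\Sigma$ with semialgebraic fibres.

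\begin{theorem}[{\cite[Thm.~A]{BL}, see \cite[Sec.~4]{AK}}]\label{thm:BL}
A word $\bb a$ is a bracket word if and only if $a_n=\phi(T^nx)$ for some minimal nilsystem $(X,T)$, colouring $\phi$ and point $x\in X$.
\end{theorem}

For $w\in\Sigma^N$, define the \emph{cylinder}
\[
 [w]=\set{x\in X}{\phi(T^nx)=w_n\text{ for all }n\in[N]}.
\]
Let $p_\phi(N)$ count the non-empty cylinders of length $N$, and $p^+_\phi(N)$ those of positive measure. Both functions are non-decreasing. The set $\partial\phi$ of points near which $\phi$ is not constant is closed and null. By unique ergodicity, the frequency of $w$ in $\bb a=(\phi(T^nx))_{n\ge0}$ is therefore $\mu([w])$. It follows that
\begin{equation}\label{eq:compare}
 p^+_\phi(N)=p^+_{\bb a}(N)\leq p_{\bb a}(N)\leq p_\phi(N).
\end{equation}

\begin{definition}
An element $h\in G$ \emph{preserves} $\phi$ if $\phi(hx)=\phi(x)$ for almost all $x$. The colouring is \emph{redundant} if, for some $z\in\fz\setminus\{0\}$, all the elements $\exp(sz)$ with $s\in\RR$ preserve it.
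\end{definition}

\begin{lemma}\label{lem:preserve}
An element $h$ preserves $\phi$ if and only if $\phi(hx)=\phi(x)$ whenever $x,hx\notin\partial\phi$. If $h$ does not preserve $\phi$, then there are a non-empty open set $O\subset X$ and a neighbourhood $O'$ of $h$ such that $\phi(h'x)\neq\phi(x)$ for all $h'\in O'$ and $x\in O$.
\end{lemma}

\begin{proof}
The conditions $x,hx\notin\partial\phi$ hold for almost all $x$. Together with $\phi(hx)\neq\phi(x)$, they define an open subset of $G\times X$.
\end{proof}

\subsection{Connectedness}\label{ssec:connected}
Suppose that $X$ has $q$ connected components, and let $X_0$ be one of them. The components are permuted cyclically, so $(X_0,T^q)$ is a minimal nilsystem. Colour it by $\phi_0=(\phi,\phi\circ T,\dots,\phi\circ T^{q-1})$. Then
\[
 p_{\phi_0}(N)\leq p_\phi(qN)\leq q\,p_{\phi_0}(N+1),
\]
and likewise for $p^+$. The maps $U$ and $U^q$ have the same Jordan type and the same fixed space $\fz$. Since $\exp\fz$ commutes with $T$, the colouring $\phi_0$ is redundant if and only if $\phi$ is. It therefore suffices to estimate $p_\phi$ and $p_\phi^+$ when $X$ is connected, \emph{which we assume from now on}.

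We then have $X=G/\Gamma$ for a lattice $\Gamma<G$. Write $\pi\colon G\to X$ for the projection and $\tilde\phi=\phi\circ\pi$. The semialgebraic subsets of $X$ are the images of the bounded semialgebraic subsets of $G$. On any bounded subset of $G$, the value of $\tilde\phi$ is determined by the signs of finitely many polynomials.

Choose $g\in G$ with $T(\Gamma)=g\Gamma$ and put $\sigma(h)=g^{-1}\theta(h)g$. Then $\sigma$ is a unipotent automorphism with $\sigma(\Gamma)=\Gamma$, and $T$ lifts to
\begin{equation}\label{eq:affine}
 \tilde T(x)=g\,\sigma(x),\qquad\text{with}\qquad U=\Ad(g)\circ d\sigma .
\end{equation}
Conversely, any map of this form induces a translation, for the nilpotent group $G\rtimes_\sigma\ZZ$. It is minimal if and only if the induced map on the torus $G/[G,G]\Gamma$ is minimal \cite{Par,Lei}.

\subsection{Rational subgroups}\label{ssec:rational}
A closed connected subgroup $H<G$ is \emph{rational} if $H\cap\Gamma$ is cocompact in $H$. There are countably many rational subgroups, and they are closed under intersection. The Zariski closure of a subgroup $\Gamma'<\Gamma$ is a connected group in which $\Gamma'$ is cocompact, and $\Gamma$ itself is Zariski dense. See \cite[Ch.~II]{Rag} and \cite[Ch.~5]{CG} for these facts.

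Finally, let $u\in\fg$, and let $H$ be the smallest rational subgroup whose Lie algebra contains $u$. Then
\begin{equation}\label{eq:orbit}
 \overline{\set{\exp(su)\Gamma}{s\in\RR}}=H\Gamma/\Gamma .
\end{equation}
This is Green's minimality criterion for nilflows \cite{AGH}, applied to $H/(H\cap\Gamma)$.

\section{Examples and outline of the proof}\label{sec:ex}

\subsection{Examples}
Below, $\chi\colon[0,1)\to\Sigma$ is any step function that is not almost everywhere constant.

\begin{example}
On any minimal nilsystem, the indicator function of $\exp(B)x$, for a small ball $B\subset\fg$ centred at $0$, is irredundant. Indeed, every non-trivial one-parameter subgroup moves $x$ out of this set, and Lemma \ref{lem:preserve} applies.
\end{example}

\begin{example}\label{ex:poly}
Let $P$ be a polynomial of degree $d\ge1$ with irrational leading coefficient $\alpha$, and let $a_n=\chi(\fp{P(n)})$. The sequence $P(n)\bmod1$ is the last coordinate of an orbit of the minimal map
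\[
 T(x_1,\dots,x_d)=(x_1+d!\,\alpha,\ x_2+x_1,\ \dots,\ x_d+x_{d-1})
\]
on $\RR^d/\ZZ^d$. Here $U$ is a single Jordan block and $\fz$ is the last coordinate axis, so the colouring $\chi(\fp{x_d})$ is irredundant. Hence $p_{\bb a}(N)=\Theta(N^{d(d+1)/2})$. For $a_n=\ip{10\fp{\alpha n^d}}$, the lower bound obtained in \cite[Sec.~12.3]{AK} was $N^{d(d-1)/2}$.
\end{example}

\begin{example}
Suppose that $1,\alpha,\beta,\alpha\beta$ are linearly independent over $\QQ$, and let $a_n=\chi(\fp{\alpha n\ip{\beta n}})$. This includes \eqref{eq:example}. We claim that $p_{\bb a}(N)=\Theta(N^5)$.

Take $G=\RR^4$ with the product
\[
 xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3,\ x_4+y_4-x_1y_2),
\]
and $\Gamma=\ZZ^4$. Put $\sigma(x)=(x_1,x_2,x_3,x_4+x_3)$ and $g=(\alpha,\beta,\alpha\beta,0)$. Then
\[
 \tilde T(x)=(x_1+\alpha,\ x_2+\beta,\ x_3+\alpha\beta,\ x_4+x_3-\alpha x_2),
\]
so $\tilde T^n(0)=(n\alpha,n\beta,n\alpha\beta,0)$. The system is minimal, because the induced map on $G/[G,G]\Gamma$ is the rotation by $(\alpha,\beta,\alpha\beta)$. The formula $\phi(x\Gamma)=\chi(\fp{x_4+x_1\ip{x_2}})$ defines a colouring with $\phi(T^n\Gamma)=a_n$. We have
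\[
 (U-1)v=(0,0,0,\ \beta v_1-\alpha v_2+v_3),
\]
so the Jordan blocks have sizes $2,1,1$, and $\kappa(X,T)=5$.

If $\phi$ were redundant, Proposition \ref{prop:reduce} below would give a non-trivial closed connected normal subgroup $H$, invariant under $\sigma$, that preserves $\phi$. Taking commutators, or elements $\sigma(h)h^{-1}$, we see that $H$ contains the $x_4$-axis. But this axis does not preserve $\phi$. The claim now follows from Theorem \ref{thm:B}(ii).
\end{example}

\subsection{Outline of the proof}
Consider the word $\chi(\fp{\alpha n^2})$. Its subwords of length $N$ have the form $(\chi(\fp{\alpha n^2+nx+y}))_{n\in[N]}$ with $(x,y)\in[0,1)^2$. Cut the square into $N$ boxes of width $1/N$. In each box the subword changes only across $O(N)$ lines, and these form $O(N^2)$ regions. This gives the bound $O(N^3)$. In general, there are about $N^c$ boxes, each crossed by $O(N)$ algebraic hypersurfaces of bounded degree (Section \ref{sec:upper}).

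For the lower bound, we must rule out four ways in which this count could be wasteful. The hypersurfaces might fail to be transversal, many of them might coincide, or distant boxes might produce the same subwords. We exclude these three possibilities for irredundant colourings in Section \ref{sec:irred}. The fourth is that the hypersurfaces might have too few distinct points of intersection. Unique ergodicity shows only that $o(N)$ of them pass through any one point. In Section \ref{sec:aux} we prove that this weak information suffices.

\section{Proof of Theorem \ref{thm:B}: rescaling and the upper bound}\label{sec:upper}

The case $d=0$ is trivial, so let $d\geq1$. Put $A=\log U$. Choose a basis $e_{i,j}$ of $\fg$, with $1\leq i\leq k$ and $0\leq j<m_i$, such that $Ae_{i,0}=0$ and $Ae_{i,j}=e_{i,j-1}$ for $j\geq1$. Let $|\cdot|$ be the maximum norm in this basis, and $B_r$ the closed ball of radius $r$ about $0$. For real $M\geq1$, define the linear map $D_M$ by
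\[
 D_Me_{i,j}=M^{-j}e_{i,j}.
\]
Then $\det D_M=M^{-c}$, where $c=\kappa(X,T)-d$. As $M\to\infty$, the map $D_M$ tends to a projection $D_\infty$ onto $\fz$. Since $AD_M=M^{-1}D_MA$, we have $U^nD_M=D_Me^{(n/M)A}$. This gives the basic identity
\begin{equation}\label{eq:basic}
 T^n\big(\exp(D_Mv)\,x\big)=\exp\big(D_Me^{(n/M)A}v\big)\,T^nx .
\end{equation}
Note that $|D_Me^{tA}v|\leq3|v|$ for $t\in[0,1]$. In the limit $M\to\infty$ we obtain the polynomial curve
\begin{equation}\label{eq:Pv}
 P_v(t)=D_\infty e^{tA}v=\sum_{i=1}^k\Big(\sum_{j=0}^{m_i-1}v_{i,j}\frac{t^j}{j!}\Big)e_{i,0}\in\fz ,
\end{equation}
which vanishes identically only if $v=0$.

Define the \emph{box} $\Bx_N(r)=\exp(D_NB_r)$. It is closed under inversion and contained in $\exp(B_r)$. We have $\mu(\Bx_N(r)x)\ll_r N^{-c}$ for all $x\in X$. If $r$ is small enough, then $h\mapsto hx$ is injective on $\exp(B_r)$ for every $x$, and so $\mu(\Bx_N(r)x)\gg_r N^{-c}$.

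\begin{lemma}\label{lem:box}
For each $r>0$ there is $R>0$ such that $\Bx_N(r)\Bx_N(r)\subset\Bx_N(R)$ for all $N\geq d$.
\end{lemma}

\begin{proof}
Let $\exp(D_Nv)\in\Bx_N(r)\Bx_N(r)$ and $n\in[N]$. Applying $\theta^n$, we find that $\exp(D_Ne^{(n/N)A}v)$ lies in the compact set $\exp(B_{3r})\exp(B_{3r})$. As $D_\infty D_N=D_\infty$, it follows that $|P_v(n/N)|\ll_r1$. The polynomial $P_v$ has degree less than $d$, and the points $j\ip{N/d}/N$ with $j\in[d]$ are $1/(2d)$-separated. Lagrange interpolation and \eqref{eq:Pv} give $|v|\ll_r1$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every colouring $\phi$ we have $p_\phi(N)=O(N^{\kappa(X,T)})$.
\end{proposition}

\begin{proof}
Let $N\geq d$ and fix a small $r>0$. A maximal family of pairwise disjoint sets $\Bx_N(r)x$ has $O(N^c)$ members. By maximality and Lemma \ref{lem:box}, the corresponding sets $\Bx_N(R)x$ cover $X$. It remains to show that each of them meets $O(N^d)$ cylinders of length $N$.

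Fix a compact set $K\subset G$ with $\pi(K)=X$, and polynomials $f_1,\dots,f_s$ whose signs determine $\tilde\phi$ on $\exp(B_{3R})K$. Choose $y_n\in K$ with $\pi(y_n)=T^nx$. By \eqref{eq:basic}, for $v\in B_R$ the cylinder containing $\exp(D_Nv)x$ is determined by the signs of
\[
 f_l\big(\exp(D_Ne^{(n/N)A}v)\,y_n\big),\qquad 1\leq l\leq s,\quad n\in[N].
\]
These are $sN$ polynomials in $v$ of bounded degree, so Theorem \ref{thm:warren} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: irredundant colourings}\label{sec:irred}

\subsection{Removing redundancy}

\begin{proposition}\label{prop:reduce}
Suppose that $\phi$ is redundant. Then there is a non-trivial normal rational subgroup $H$, with $\sigma(H)=H$, all of whose elements preserve $\phi$. The quotient system $(X',T')$ on $X'=G/H\Gamma$ satisfies $\kappa(X',T')<\kappa(X,T)$, and it has a colouring $\phi'$ with $p^+_{\phi'}=p^+_\phi$.
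\end{proposition}

\begin{proof}
Let $z\in\fz\setminus\{0\}$ be such that all $\exp(sz)$ preserve $\phi$. Let $H$ be the smallest rational subgroup whose Lie algebra $\fh$ contains the orbit $\Ad(G)z$. Conjugation by an element of $\Gamma$ permutes the rational subgroups and preserves this orbit. So does $\sigma$, because $d\sigma(z)=\Ad(g^{-1})z$ by \eqref{eq:affine}. Thus $H$ is invariant under $\sigma$ and normalised by $\Gamma$. It is normal because $\Gamma$ is Zariski dense.

If $H'$ is a rational subgroup not containing $H$, then the set of $x\in G$ for which $\Ad(x^{-1})z$ lies in the Lie algebra of $H'$ is a proper algebraic subset. Hence, for almost all $x$, the group $H$ is the smallest rational subgroup whose Lie algebra contains $\Ad(x^{-1})z$. By \eqref{eq:orbit}, the orbit $\set{\exp(sz)x\Gamma}{s\in\RR}$ is then dense in $xH\Gamma/\Gamma=Hx\Gamma/\Gamma$.

Now fix $h\in H$. For almost all $y\in X$ we have $y,hy\notin\partial\phi$, and $hy$ is a limit of points $\exp(sz)y$. Those close to $hy$ lie outside $\partial\phi$ and have colour $\phi(hy)$. By Lemma \ref{lem:preserve} they also have colour $\phi(y)$. So $h$ preserves $\phi$.

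The system $(X',T')$ is of the form \eqref{eq:affine} for the group $G/H$, and it is minimal. The fibres of the factor map $\varpi\colon X\to X'$ are the $H$-orbits. By Lemma \ref{lem:preserve}, the semialgebraic sets $\varpi(\phi^{-1}(a)\setminus\partial\phi)$, for $a\in\Sigma$, are pairwise disjoint. Give each of them the corresponding colour $a$, and give the rest of $X'$ any one colour. The resulting colouring satisfies $\phi'\circ\varpi=\phi$ outside $\partial\phi$, whence $p^+_{\phi'}=p^+_\phi$.

Finally, on passing from $\fg$ to $\fg/\fh$, none of the ranks in \eqref{eq:kappa} increases, and the one with $j=0$ decreases.
\end{proof}

\subsection{Separating the boxes}

\begin{lemma}\label{lem:separate}
If $\phi$ is irredundant, then there are $\delta,r>0$ with the following property. If $|u|\leq\delta$, and the points $x$ and $\exp(u)x$ lie in the same cylinder of length $N$, then $\exp(u)\in\Bx_N(r)$.
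\end{lemma}

\begin{proof}
By Lemma \ref{lem:preserve}, the elements of $\exp\fz$ that preserve $\phi$ form a closed subgroup. It contains no non-trivial one-parameter subgroup, so it is discrete. Choose $r$ such that $\exp(z)$ does not preserve $\phi$ whenever $z\in\fz$ and $0<|z|\leq3r$.

Suppose that no $\delta$ works. Then there are $u_l\to0$, $x_l$ and $N_l$ such that $x_l$ and $\exp(u_l)x_l$ share a cylinder of length $N_l$, but $|D_{N_l}^{-1}u_l|>r$. For large $l$, continuity gives a real $M_l\in[1,N_l]$ such that $v_l=D_{M_l}^{-1}u_l$ has norm $r$. Since $u_l\to0$, we have $M_l\to\infty$. Passing to a subsequence, assume that $v_l\to v\ne 0$.

Choose $t\in(0,1)$ with $P_v(t)\neq0$. Then $h=\exp(P_v(t))$ does not preserve $\phi$. Let $O$ and $O'$ be as in Lemma \ref{lem:preserve}. By Lemma \ref{lem:visits}(i), there are integers $n_l=tM_l+O(1)$ with $T^{n_l}x_l\in O$. For large $l$ we have $n_l\in[N_l]$ and
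\[
 \exp\big(D_{M_l}e^{(n_l/M_l)A}v_l\big)\in O',
\]
because these elements tend to $h$. By \eqref{eq:basic}, the orbits of $x_l$ and $\exp(u_l)x_l$ have different colours at time $n_l$. This is a contradiction.
\end{proof}

\subsection{Walls}

\begin{definition}
A \emph{wall} is a triple $(y,f,\Omega)$, where $y\in G$, $f$ is an irreducible real polynomial on $G$ with $f(y)=0$ and $df(y)\neq0$, and $\Omega$ is a bounded open neighbourhood of $y$. We require that $\tilde\phi$ be constant on each of $\Omega\cap\{f>0\}$ and $\Omega\cap\{f<0\}$, with two different values. The \emph{conormal} of the wall is the linear form $\xi(u)=\frac{d}{ds}f(\exp(su)y)|_{s=0}$ on $\fg$.
\end{definition}

\begin{lemma}\label{lem:walls}
If $\phi$ is irredundant and $z\in\fz\setminus\{0\}$, then some wall has conormal $\xi$ with $\xi(z)\neq0$.
\end{lemma}

\begin{proof}
There are $s_0>0$ and a bounded set $S\subset G$ of positive measure such that $\tilde\phi(\exp(s_0z)x)\neq\tilde\phi(x)$ for all $x\in S$. Take a bounded open set containing all $\exp(sz)x$ with $s\in[0,s_0]$ and $x\in S$. On this set, $\tilde\phi$ is locally constant away from the zeros of some non-zero squarefree polynomial $f$.

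The map $(s,x)\mapsto(s,\exp(sz)x)$ is polynomial with polynomial inverse. Hence $f(\exp(sz)x)$ is squarefree as a polynomial in $(s,x)$. By Gauss's lemma it is squarefree as a polynomial in $s$ over $\RR(x)$. For almost all $x$, its roots in $s$ are therefore simple and different from $0$ and $s_0$.

Choose such an $x$ in $S$. There is a root $s_1\in(0,s_0)$ such that the colours of $\exp(sz)x$ just before and just after $s_1$ differ. Put $y=\exp(s_1z)x$. As the root is simple, exactly one irreducible factor $f_1$ of $f$ vanishes at $y$, and its derivative at $y$ in the direction $z$ is non-zero. A suitable neighbourhood $\Omega$ of $y$ is cut by $\{f_1=0\}$ into two connected parts on which $f$ does not vanish. Then $(y,f_1,\Omega)$ is the required wall.
\end{proof}

\subsection{Coincident walls}
Let $\cL$ be the group of all maps $G\to G$ of the form
\[
 \omega(x)=\tilde T^n(x)\gamma,\qquad n\in\ZZ,\ \gamma\in\Gamma.
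\]
We call $\omega$ a \emph{lift} of $T^n$. It is polynomial with polynomial inverse, and it satisfies $\omega(hx)=\theta^n(h)\omega(x)$. Since $d\geq1$ and $T$ is minimal, the powers of $T$ are distinct, so $\omega$ determines $n$.

The next lemma will show that a given hypersurface is counted only boundedly often. It does not require irredundancy.

\begin{lemma}\label{lem:mult}
Let $V\subset G$ be the zero set of a non-zero polynomial, let $\cL_V$ be the group of $\omega\in\cL$ with $\omega(V)=V$, and let $K\subset G$ be compact. Then there is a constant $C$ such that
\[
 |\set{\omega\in\cL_V}{\omega(x)\in K}|\leq C\qquad\text{for all }x\in V.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is a closed ball. For each $n$, at most $|K^{-1}K\cap\Gamma|$ lifts of $T^n$ send $x$ into $K$. So it suffices to bound the number of exponents $n$ that occur. The exponents of the elements of $\cL_V$ form a group $q\ZZ$, and we may assume that $q\geq1$. Fix a lift $\omega\in\cL_V$ of $T^q$.

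Let $\Gamma_V=\set{\gamma\in\Gamma}{V\gamma=V}$, and let $H$ be its Zariski closure. By Section \ref{ssec:rational}, we have $H=K_H\Gamma_V$ for a compact set $K_H$. Every element of $\cL_V$ has the form $x\mapsto\omega^j(x)\gamma$ with $j\in\ZZ$ and $\gamma\in\Gamma_V$. It is therefore enough to bound the size of
\[
 J=\set{j\in\ZZ}{\omega^j(x)\in KH}.
\]

We can write $\omega(x)=b\,\sigma'(x)$, where $b\in G$ and $\sigma'$ is the composition of $\sigma^q$ with an inner automorphism. Thus $\sigma'$ is unipotent. Embedding it in a unipotent one-parameter group, we may view $\omega$ as an element of a simply connected nilpotent Lie group $G\rtimes\RR$ acting polynomially on $G$. Consequently $(j,x)\mapsto\omega^j(x)$ extends to a polynomial map $\RR\times G\to G$. Since $KH$ is semialgebraic, $J$ is a union of at most $C_1$ runs of consecutive integers, where $C_1$ does not depend on $x$.

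If $j\in J$, then $\omega^j(x)$ lies in $V\cap KK_H\Gamma_V=(V\cap KK_H)\Gamma_V$. Hence $T^{qj}(\pi(x))$ lies in the compact null set $Z=\pi(V\cap KK_H)$. A run of length $\ell$ in $J$ thus produces an orbit segment of length $q\ell$ with at least $\ell$ points in $Z$. By Lemma \ref{lem:visits}(ii), $\ell$ is bounded independently of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: auxiliary results}\label{sec:aux}

This section is purely geometric. Its aim is a converse to Theorem \ref{thm:warren}, for hypersurfaces that are transversal and do not concentrate at a point.

\subsection{Incidences in the plane}

\begin{theorem}[Pach and Sharir \cite{PS}]\label{thm:PS}
Consider $m$ points and $n$ simple curves in the plane. Suppose that any two of the curves meet in at most $s$ points, and that at most $s$ of the curves pass through any $k$ points, where $k\geq2$. Then the number of incidences is
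\[
 O_{k,s}\big(m^{k/(2k-1)}n^{(2k-2)/(2k-1)}+m+n\big).
\]
\end{theorem}

The following deduction is modelled on Beck's theorem for lines \cite{Beck}.

\begin{lemma}\label{lem:beck}
For each integer $s\geq1$ and each $\delta>0$ there is $\eta>0$ with the following property. Let $\cA$ and $\cB$ be disjoint sets of $M$ simple arcs in the plane. Suppose that
\begin{enumerate}
\item any two distinct arcs in $\cA\cup\cB$ meet in at most $s$ points;
\item each $\alpha\in\cA$ meets each $\beta\in\cB$ in exactly one point;
\item no point lies on more than $\eta M$ of the arcs.
\end{enumerate}
Then, for all but at most $\delta M$ arcs $\beta\in\cB$, there are at least $\eta M$ distinct points among $\alpha\cap\beta$, $\alpha\in\cA$.
\end{lemma}

\begin{proof}
Let $m_r$ be the number of points lying on at least $r$ arcs. Theorem \ref{thm:PS} applies with $k=s+1$. Once $r$ is large in terms of $s$, it gives
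\[
 m_r\ll_s M^2r^{-2-1/s}+M/r .
\]
Call a pair $(\alpha,\beta)\in\cA\times\cB$ \emph{rich} if $\alpha\cap\beta$ lies on at least $r_0$ arcs. Summing over $r=2^lr_0\leq\eta M$ with $l\geq 0$, we see that the number of rich pairs is at most
\[
 \sum_r4r^2m_r\ll_s M^2r_0^{-1/s}+\eta M^2 .
\]
Choose $r_0$ large, and then $\eta\leq1/(2r_0)$ small, so that there are at most $\delta M^2/2$ rich pairs. All but at most $\delta M$ arcs $\beta$ then belong to at most $M/2$ rich pairs. Each such $\beta$ contains at least $M/(2r_0)\geq\eta M$ distinct intersection points.
\end{proof}

\subsection{Sign vectors in a cube}
Put $Q=[-1,1]^d$, and let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. A polynomial $F$ on $\RR^d$ is \emph{of type $i$} if
\[
 |F(u)-u_i|\leq\tfrac12\qquad\text{and}\qquad\|\nabla F(u)-e_i\|_1\leq\tfrac12\qquad\text{for all }u\in Q .
\]

\begin{lemma}\label{lem:graph}
Let $J\subset\{1,\dots,d\}$, and let $F_j$ be of type $j$ for each $j\in J$. Then the common zero set of the $F_j$ in $Q$ is the graph of a map $[-1,1]^{J^c}\to[-\frac12,\frac12]^J$. This map is analytic on a neighbourhood of its domain.
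\end{lemma}

\begin{proof}
For fixed values of the coordinates outside $J$, the map $(u_j)_{j\in J}\mapsto(u_j-F_j(u))_{j\in J}$ sends $[-1,1]^J$ into $[-\frac12,\frac12]^J$ and contracts the maximum norm. It therefore has a unique fixed point. The matrix $(\partial F_j/\partial u_l)_{j,l\in J}$ is strictly diagonally dominant, so the implicit function theorem gives analyticity.
\end{proof}

\begin{proposition}\label{prop:signs}
For all $d$ and $\Delta$ there is $\e>0$ with the following property. For $1\leq i\leq d$, let $\cF_i$ be a set of $M$ polynomials of type $i$ and degree at most $\Delta$, whose zero sets in $Q$ are pairwise distinct. Suppose that at most $\e M$ members of $\cF=\cF_1\cup\dots\cup\cF_d$ vanish at any one point of $Q$. Then $\cF$ has at least $\e M^d$ strict sign vectors on $Q$.
\end{proposition}

\begin{proof}
All polynomials below have degree at most $\Delta$. We prove by induction on $j=0,\dots,d$ that the following statement holds for some $\e_j>0$ depending only on $j$, $d$ and $\Delta$.

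\smallskip
\noindent$(\ast_j)$ \emph{Let $W\subset Q$ be the common zero set of $d-j$ polynomials, of types $j+1,\dots,d$. For $i\leq j$, let $\cF_i$ be a set of $M$ polynomials of type $i$ whose zero sets on $W$ are pairwise distinct. Suppose that at most $\e_jM$ members of $\cF_1\cup\dots\cup\cF_j$ vanish at any point of $W$. Then this family has at least $\e_jM^j$ strict sign vectors on $W$.}
\smallskip

The proposition is $(\ast_d)$, and $(\ast_0)$ holds with $\e_0=1$. Let $j\geq1$. Write $\cF_j=\{F_1,\dots,F_M\}$ and $W_l=W\cap\{F_l=0\}$. By Lemma \ref{lem:graph}, $W$ is an analytic graph over $[-1,1]^j$, and each $W_l$ is an analytic graph over $[-1,1]^{j-1}$.

\emph{Step 1: many distinct traces.} Fix $i<j$. Slice $W$ by fixing the coordinates $u_a$ with $a\leq j$ and $a\notin\{i,j\}$. Identify the slice with the square $[-1,1]^2$ through the coordinates $(u_i,u_j)$. Each member of $\cF_i$ vanishes on an arc in the square, which is an analytic graph over the $u_j$-axis. Each member of $\cF_j$ vanishes on an analytic graph over the $u_i$-axis.

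Distinct analytic functions remain distinct when some of their variables are fixed generically. We may therefore choose the slice so that each of the two families gives $M$ distinct arcs. Two arcs from different families meet in exactly one point, by Lemma \ref{lem:graph}. Two arcs from the same family meet in finitely many points, by analyticity. These points form a semialgebraic set defined by boundedly many polynomials of bounded degree, so there are at most $s=s(d,\Delta)$ of them.

Let $\eta$ be given by Lemma \ref{lem:beck} with $\delta=1/(2j)$, and require $\e_j\leq\eta$. Then, for all but at most $M/(2j)$ indices $l$, the members of $\cF_i$ have at least $\eta M$ distinct zero sets on $W_l$. Hence at least $M/2$ indices $l$ have this property for all $i<j$ simultaneously. Call these indices \emph{good}.

For a good $l$, choose sets $\cF_i'\subset\cF_i$, for $i<j$, of size $\lceil\eta M\rceil$ and with pairwise distinct zero sets on $W_l$. Require also $\e_j\leq\eta\e_{j-1}$. Then $(\ast_{j-1})$ applies on $W_l$. It shows that $\cF'=\cF_1'\cup\dots\cup\cF'_{j-1}$ has at least $\e_{j-1}(\eta M)^{j-1}$ strict sign vectors on $W_l$.

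\emph{Step 2: adding the last family.} We insert $F_1,\dots,F_M$ one at a time, as in the classical count for hyperplanes \cite{Cov}. Let $\nu_l$ be the number of strict sign vectors on $W$ of
\[
 \cF^{(l)}=\cF_1\cup\dots\cup\cF_{j-1}\cup\{F_1,\dots,F_l\}.
\]
Since $W_l$ is nowhere dense in $W$, each strict sign vector of $\cF^{(l-1)}$ extends to one of $\cF^{(l)}$. If it is attained at a point of $W_l$, then it has two extensions. Indeed, along each line in the direction $u_j$, the restriction of $F_l$ to $W$ has exactly one zero, is negative at $u_j=-1$, and is positive at $u_j=1$.

No member of $\cF^{(l-1)}$ vanishes identically on $W_l$. For those of type $i<j$, consider a point of $W_l$ with $u_i=1$. For $F_{l'}$ with $l'<l$, note that $W_{l'}$ and $W_l$ are distinct graphs over the same cube. By analyticity, the members of $\cF^{(l-1)}$ are simultaneously non-zero on a dense subset of $W_l$. So if $l$ is good, each strict sign vector of $\cF'$ on $W_l$ extends to a strict sign vector of $\cF^{(l-1)}$ attained on $W_l$.

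It follows that $\nu_l\geq\nu_{l-1}$ for all $l$, and that
\[
 \nu_l\geq\nu_{l-1}+\e_{j-1}(\eta M)^{j-1}\qquad\text{for good }l .
\]
Thus $\nu_M\geq\frac12\e_{j-1}\eta^{j-1}M^j$, which proves $(\ast_j)$ for $\e_j$ small enough.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}: combining the ingredients}\label{sec:final}

We first show that every box contains as many cylinders as Theorem \ref{thm:warren} allows, up to a constant factor.

\begin{proposition}\label{prop:local}
Let $\phi$ be irredundant and let $R>0$. For all sufficiently large $N$ and all $x\in X$, the set $\Bx_N(R)x$ meets $\gg_R N^d$ cylinders of length $N$ that have positive measure.
\end{proposition}

\begin{proof}
\emph{Choice of walls.} Consider the linear forms $v\mapsto\xi(P_v(t))$, where $t\in(0,1)$ and $\xi$ is the conormal of a wall. If $v\neq0$, then $P_v(t)\in\fz\setminus\{0\}$ for some $t\in(0,1)$. By Lemma \ref{lem:walls}, one of our forms is then non-zero at $v$. So these forms span $\fg^*$. We can therefore choose walls $(y_i,f_i,\Omega_i)$ with conormals $\xi_i$, times $t_i\in(0,1)$, and a linear isomorphism $L\colon\RR^d\to\fg$ such that
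\[
 \xi_i\big(P_{Lu}(t_i)\big)=u_i,\qquad 1\leq i\leq d .
\]

For $\rho>0$, consider the polynomial
\begin{equation}\label{eq:model}
 u\mapsto\rho^{-1}f_i\big(\exp(\rho D_Ne^{tA}Lu)\,y\big).
\end{equation}
Its degree is bounded by a constant $\Delta$. For $(N,t,y)=(\infty,t_i,y_i)$, its coefficients differ from those of $u_i$ by $O(\rho)$. For fixed $\rho$, they depend continuously on $(1/N,t,y)$.

Fix $\rho$ small enough, in particular with $\rho L(Q)\subset B_R$. Then there are $\eta>0$ and open neighbourhoods $O_i$ of $y_i$ such that the following holds whenever $N>1/\eta$, $|t-t_i|<\eta$ and $y\in O_i$. The polynomial \eqref{eq:model} is of type $i$, and $\exp(\rho D_Ne^{tA}Lu)y\in\Omega_i$ for all $u\in Q$.

\emph{The families.} Lift $x$ to $\tilde x\in G$ and put $\psi(u)=\exp(\rho D_NLu)\tilde x$. Then $\psi\colon\RR^d\to G$ is polynomial with polynomial inverse, and $\pi(\psi(Q))\subset\Bx_N(R)x$. Let
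\[
 I_i=\set{n\in[N]}{|n/N-t_i|<\eta\ \text{ and }\ T^nx\in\pi(O_i)}.
\]
Lemma \ref{lem:visits}(i) gives $|I_i|\gg N$ for large $N$. For $n\in I_i$, choose a lift $\omega_{i,n}$ of $T^n$ with $\omega_{i,n}(\tilde x)\in O_i$, and put
\[
 F_{i,n}=\rho^{-1}f_i\circ\omega_{i,n}\circ\psi .
\]
This polynomial is irreducible, because $f_i$ is. It equals \eqref{eq:model} with $t=n/N$ and $y=\omega_{i,n}(\tilde x)$. Hence it is of type $i$, and $\omega_{i,n}(\psi(Q))\subset\Omega_i$. By the definition of a wall, if $u\in Q$ and $F_{i,n}(u)\neq0$, then the colour of $T^n(\pi(\psi(u)))$ determines the sign of $F_{i,n}(u)$.

\emph{Distinctness.} Put $V_i=\{f_i=0\}$. Fix $n\in I_i$ and a zero $u\in Q$ of $F_{i,n}$. Suppose that $m\in I_i$ and that $F_{i,m}$ has the same zero set in $Q$ as $F_{i,n}$. This set has dimension $d-1$, so the two irreducible polynomials are proportional. Then $\omega_{i,m}\omega_{i,n}^{-1}$ preserves $V_i$, and it sends the point $\omega_{i,n}(\psi(u))\in V_i$ into $\overline{\Omega_i}$. By Lemma \ref{lem:mult}, there are $O(1)$ such $m$. We can thus select sets $\cF_i\subset\set{F_{i,n}}{n\in I_i}$, of a common size $M\gg N$, each with pairwise distinct zero sets in $Q$.

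\emph{Non-concentration.} If $u\in Q$ and $F_{i,n}(u)=0$, then $T^n(\pi(\psi(u)))$ lies in the compact null set $\pi(V_i\cap\overline{\Omega_i})$. By Lemma \ref{lem:visits}(ii), only $o(N)$ of the polynomials vanish at $u$, uniformly in $u$ and $x$.

For large $N$, Proposition \ref{prop:signs} now gives $\gg N^d$ strict sign vectors on $Q$. Each is attained on a non-empty open subset of $Q$. The image of that subset under $\pi\circ\psi$ has positive measure, so it meets a cylinder of length $N$ and positive measure. Since the colours determine the signs, different sign vectors give different cylinders.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\phi$ is irredundant, then $p^+_\phi(N)\gg N^{\kappa(X,T)}$.
\end{proposition}

\begin{proof}
Take $\delta$ and $r$ from Lemma \ref{lem:separate}. Choose a non-empty open set $Y\subset X$ so small that $Y\subset\exp(B_\delta)y$ for all $y\in Y$. Then choose $R\in(0,r]$ and a non-empty open set $Y'$ with $\exp(B_R)Y'\subset Y$.

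Let $\mathcal W$ be the set of $w\in\Sigma^N$ such that $[w]$ has positive measure and meets $Y$. For each $w\in\mathcal W$, pick $y_w\in[w]\cap Y$. Lemma \ref{lem:separate} gives $[w]\cap Y\subset\Bx_N(r)y_w$. If $x\in Y'$ and $\Bx_N(R)x$ meets $[w]$, it follows that
\[
 x\in\Bx_N(R)\Bx_N(r)y_w\subset\Bx_N(R')y_w,
\]
where $R'$ is the constant supplied by Lemma \ref{lem:box}. By Proposition \ref{prop:local}, for large $N$ each $x\in Y'$ lies in $\Bx_N(R')y_w$ for $\gg N^d$ words $w\in\mathcal W$. Integrating over $Y'$, we obtain
\[
 N^d\ll\sum_{w\in\mathcal W}\mu\big(\Bx_N(R')y_w\big)\ll p^+_\phi(N)\,N^{-c}.
\]
It remains to recall that $c+d=\kappa(X,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:compare} and Section \ref{ssec:connected}, it suffices to estimate $p_\phi$ and $p^+_\phi$ for connected $X$. Part (i) is Proposition \ref{prop:upper}, and part (ii) follows on adding Proposition \ref{prop:lower}.

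For (iii), apply Proposition \ref{prop:reduce} repeatedly. The dimension drops at each step. We therefore reach an irredundant colouring $\phi'$ of a system $(X',T')$, possibly a point, with $p^+_{\phi'}=p^+_\phi$ and $\kappa(X',T')<\kappa(X,T)$. Now apply (ii) to $\phi'$.
\end{proof}

To pass from $p^+_{\bb a}$ to $p_{\bb a}$, we use a theorem of Byszewski and Konieczny \cite[Thm.~A]{BK}, in its dynamical form. Recall that an \emph{IP set} is a set containing all non-empty finite sums of terms, with distinct indices, of some infinite sequence of positive integers.

\begin{theorem}[\cite{BK}]\label{thm:IP}
Let $(X,T)$ be a minimal nilsystem, let $x\in X$, and let $S\subset X$ be a semialgebraic set of measure zero. Then $\set{n\geq1}{T^nx\in S}$ is not an IP set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $a_n=\phi(T^nx)$ as in Theorem \ref{thm:BL}. The first assertion follows from parts (ii) and (iii) of Theorem \ref{thm:B}.

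Suppose that $\bb a$ is recurrent, and let $w$ be a prefix of $\bb a$, of length $\ell$. Choose $n_1,n_2,\ldots\geq1$ inductively, so that the prefix of length $\ell+n_1+\dots+n_{i-1}$ occurs at position $n_i$. Then $w$ occurs at every position that is a finite sum of terms $n_i$ with distinct indices. By Theorem \ref{thm:IP}, $\mu([w])>0$, so $w$ has positive frequency. Every subword of $\bb a$ is contained in a prefix, and hence $p_{\bb a}=p^+_{\bb a}$.
\end{proof}

\section{Non-recurrent words}\label{sec:nonrec}

\subsection{Proof of Theorem \ref{thm:C}}
We place a product of periodic words along a sparse union of arithmetic progressions. The progressions are detected by a lacunary series, a device also used in \cite{BL,BK}.

\emph{Construction.} Fix an integer $r>\lambda$, so that $r\geq2$. Let $q_1$ be a sufficiently large power of $2$. Given $q_i$, define $L_i>0$ by
\begin{equation}\label{eq:L}
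 L_i^{\,r-\lambda}=q_i^{\,\lambda-1},\qquad\text{so that}\qquad q_iL_i^r=(q_iL_i)^\lambda .
\end{equation}
Let $q_{i+1}$ be the least power of $2$ with $q_{i+1}\geq(q_iL_i^r)^3$. Put
\[
 \alpha=\sum_{i\geq1}\frac1{q_i},\qquad E=\set{n\geq2\sqrt{q_1}}{n^2\|n\alpha\|<1}.
\]
For each $i$ we have $\alpha=b_i/q_i+\e_i$, with $b_i$ odd and $1/q_{i+1}<\e_i<2/q_{i+1}$.

Suppose that $2\sqrt{q_i}\leq n<2\sqrt{q_{i+1}}$. Then $n\e_i\leq1/(2q_i)$. If $q_i\nmid n$, this gives $\|n\alpha\|\geq1/(2q_i)$, so $n\notin E$. If $q_i\mid n$, then $\|n\alpha\|=n\e_i$, so $n\in E$ exactly when $n<\e_i^{-1/3}$. Therefore
\[
 E=\bigcup_{i\geq1}E_i,\qquad E_i=\set{kq_i}{1\leq k\leq K_i},
\]
where $K_i=\Theta(L_i^r)$ and $q_{i+1}>2q_iK_i$.

By Bertrand's postulate, we can choose distinct primes $P_{i,1},\dots,P_{i,r}$ in the interval $(L_i,2^rL_i]$. For each $j$, there is a real number $\beta_j$ such that
\[
 q_i\beta_j\in\frac1{P_{i,j}}+\Big[0,\frac1{4P_{i,j}K_i}\Big]+\ZZ\qquad\text{for all }i .
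\]
Indeed, the $i$-th condition holds on a $1/q_i$-periodic family of closed intervals, each of length at least $2/q_{i+1}$. So we can choose a nested sequence of such intervals. For $1\leq k\leq K_i$ we then have
\[
 \ip{2\fp{kq_i\beta_j}}=\ip{2\fp{k/P_{i,j}}}.
\]
Define
\[
 a_n=\begin{cases}\big(\ip{2\fp{n\beta_1}},\dots,\ip{2\fp{n\beta_r}}\big)&\text{if }n\in E,\\ \diamond&\text{otherwise.}\end{cases}
\]
An inequality between generalised polynomials defines a bracket word, and bracket words are closed under products and codings \cite[Secs.~5--6]{AK}. Hence $\bb a$ is a bracket word.

The periodic word $(\ip{2\fp{k/P}})_k$ has a period of length $P$ made of one run of zeros and one run of ones. It therefore has at most $\min(2\ell,P)$ subwords of length $\ell$. Moreover, a subword of length at least $P$ determines its position modulo $P$.

\emph{Upper bound.} Consider the subword of length $N$ at position $m$. The positions $m\leq N$ give $O(N)$ subwords. There are also only $O(N)$ subwords with at most one letter other than $\diamond$.

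In the remaining cases, the interval $[m,m+N)\subset[m,2m)$ meets just one set $E_i$, and it does so at least twice. This forces
\begin{equation}\label{eq:range}
 q_i<N<q_iK_i .
\end{equation}
At most one index $i$ satisfies \eqref{eq:range}. For $N=q_{i'}$ there is none, so $p_{\bb a}(q_{i'})=O(q_{i'})$. This proves the assertion about the lower limit.

Now assume \eqref{eq:range}. For $O(N)$ values of $m$, the interval meets $E_i$ and extends beyond $q_iK_i$. For the other values, the subword is determined by $m\bmod q_i$ together with one subword, of length at most $\lceil N/q_i\rceil$, of each of the $r$ periodic words. Put $\ell=\min(N/q_i,L_i)$. By \eqref{eq:L}, the number of possibilities is
\[
 \ll q_i\ell^r\leq q_iL_i^{r-\lambda}\ell^\lambda=(q_i\ell)^\lambda\leq N^\lambda .
\]
Hence $p_{\bb a}(N)=O(N^\lambda)$.

\emph{Lower bound.} Let $N_i=q_i\lceil2^rL_i\rceil$ and $q_i\leq m\leq q_iK_i-N_i$. The subword of length $N_i$ at position $m$ determines $m\bmod q_i$. It also determines $\lceil m/q_i\rceil\bmod P_{i,j}$ for every $j$. It therefore determines $m$ modulo $q_iP_{i,1}\cdots P_{i,r}$. Since $r\geq2$, for large $i$ we obtain
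\[
 p_{\bb a}(N_i)\geq\min\big(q_iK_i-N_i-q_i,\ q_iP_{i,1}\cdots P_{i,r}\big)\gg q_iL_i^r\gg N_i^\lambda ,
\]
where the last step uses \eqref{eq:L}. This completes the proof. \qed

\subsection{Concluding remarks}
Theorem \ref{thm:A} determines the complexity up to a constant factor. Asymptotic formulae are known in special cases \cite{AM,GM,SW}, but we have not obtained one in general. Proposition \ref{prop:signs} shows that multiple intersections of the hypersurfaces cost at most a constant factor. To find that factor, one would apparently have to count such intersections precisely, which is a Diophantine problem.

\begin{question}
Let $\bb a$ be a recurrent bracket word with $p_{\bb a}(N)=\Theta(N^\kappa)$. Does $p_{\bb a}(N)/N^\kappa$ converge?
\end{question}

\end{document}
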